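\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
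\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cost}[1]{\|#1\|_p^p}
\newcommand{\jt}{\langle t\rangle}

\title{A Uniform Two-Term Law for the Eigenvalue Distribution of Spatio-Spectral Limiting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of a spatio-spectral limiting operator (SSLO) on $L^2(\R^d)$ measure how well bandlimited functions can concentrate on a spatial domain. When the frequency domain is dilated by a factor $r$, the number of eigenvalues above a threshold $\epsilon$ is close to a phase space volume. Recent work gives upper bounds on the deviation that are uniform in $\epsilon$.

In this paper, we determine the deviation. With $t=\log\frac{1-\epsilon}{\epsilon}$, its leading term is $\cI r^{d-1}t\log\frac{r}{1+|t|}$, where $\cI$ is Widom's boundary coefficient. This holds in the whole range $|t|=o(r)$, for all bounded domains whose boundaries have finite upper Minkowski content. For convex bodies, $C^{1,\alpha}$ domains and a larger class of Lipschitz domains, we obtain the remainder $O(r^{d-1}(1+|t|))$ for all $|t|\le r$, and this order is optimal.

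To prove these results, we show that a cubic polynomial of the SSLO is close to a direct sum of explicit convolution operators on circles, in a Schatten quasi-norm adapted to the threshold.
\end{abstract}

\tableofcontents

\section{Introduction}

A nonzero function with bounded Fourier support cannot vanish outside a bounded set, but it can place almost all of its energy there. The number of independent functions that reach a given concentration is encoded in the spectrum of a compact operator, the \emph{spatio-spectral limiting operator}. Its eigenvalues stay near $1$ up to an index given by a phase space volume, and then fall to $0$ through a short \emph{plunge region}.

For two intervals, the shape of the plunge was predicted by Slepian \cite{Sl} and established by Landau and Widom \cite{LW}. In higher dimensions there have been two lines of work. The first, due to Widom \cite{Wi1,Wi2} and Sobolev \cite{So1,So2}, gives asymptotic formulas with exact constants, but only at a fixed threshold. The second, which includes \cite{IM,MRS,HIM,KDL,Az1}, lets the threshold tend to $0$ or $1$ as the domains grow, but for general domains it gives only upper bounds on the size of the plunge region.

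The purpose of this paper is to prove a formula that has both the exact constant and the uniformity, and to find the optimal order of its remainder.

\subsection{Statement of the counting problem and main results}

Set $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. For a measurable set $F\subset\R^d$, let $P_F$ be multiplication by $\chi_F$, and let $B_F$ be the Fourier multiplier with symbol $\chi_F$. Given bounded sets $Q,S\subset\R^d$ and $r\ge2$, let $\lambda_0\ge\lambda_1\ge\cdots$ be the positive eigenvalues of $\cT_r=P_QB_{rS}P_Q$. Then
\[
\tr\cT_r=\cV r^d,\qquad \cV:=(2\pi)^{-d}|Q||S|.
\]
We parametrize thresholds by $t\in\R$, and write
\[
\epsilon(t):=\frac1{1+e^t},\qquad N(t):=\#\{k:\lambda_k>\epsilon(t)\},\qquad \jt:=1+|t|.
\]
Landau \cite{La} showed that $N(t)\sim\cV r^d$ for fixed $t$. Israel and Mayeli \cite[Theorem 1.1]{IM} made this quantitative when $Q=[0,1]^d$ and $S$ is a coordinate-wise symmetric convex subset of the unit ball. They proved that
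\begin{equation}\label{eq:IM}
|N(t)-\cV r^d|\le C_d\max\{r^{d-1}(\log r+\jt)^{5/2},\,(\log r+\jt)^{5d/2}\}.
\end{equation}
We ask for the true size of $N(t)-\cV r^d$, as a function of both $r$ and $t$.

\subsubsection{Contributions}

A bounded measurable set $Q$ of positive measure is \emph{admissible} if
\[
|\{x:\dist(x,\partial Q)\le a\}|\le Ca\qquad\text{for }0<a\le1.
\]
This is the class used in \cite{KDL,Az1}. An admissible set has finite perimeter, so $\nabla\chi_Q=\nu_Q\sigma_Q$, where $\sigma_Q$ is surface measure on the reduced boundary and $\nu_Q$ is the inner unit normal. Define
\[
\cI:=\frac1{(2\pi)^{d+1}}\iint|\nu_Q(x)\cdot\nu_S(\xi)|\,d\sigma_Q(x)\,d\sigma_S(\xi).
\]
This number is positive, because no directional derivative of $\chi_S$ vanishes identically. We define the remainder $\cR(t)$ by
\begin{equation}\label{eq:law}
N(t)=\cV r^d+\cI\,r^{d-1}\,t\log\frac r{\jt}+\cR(t).
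\end{equation}

\begin{theorem}\label{thm:1}
Let $Q,S\subset\R^d$ be admissible, $d\ge1$. Then
\[
\cR(t)=o\Big(r^{d-1}\jt\log\frac r{\jt}\Big)\qquad\text{as }\frac r{\jt}\to\infty,
\]
uniformly in $t\in\R$.
\end{theorem}

In particular, for $1\le t=o(r)$ and $\epsilon=\epsilon(t)$,
\begin{equation}\label{eq:plunge}
\#\{k:\epsilon<\lambda_k\le1-\epsilon\}=(2\cI+o(1))\,r^{d-1}\,t\log(r/t).
\end{equation}

Our second theorem assumes that the normals have some regularity on average. Let
\[
\osc_Q(z,a):=\min_{|v|=1}\int_{|x-z|<a}|\nu_Q(x)-v|\,d\sigma_Q(x),\qquad
\omega_Q(a):=a^{-d}\int_{\R^d}\osc_Q(z,a)\,dz.
\]
We call $Q$ \emph{regular} if it is a bounded Lipschitz domain, or the closure of one, and $\omega_Q(a)\le Ca^\alpha$ for some $\alpha\in(0,1]$. Convex bodies with interior points and bounded $C^{1,\alpha}$ domains are regular; see Section \ref{sec:app}.

\begin{theorem}\label{thm:2}
Let $Q,S\subset\R^d$ be regular. There is a constant $C=C(Q,S)$ such that
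\[
|\cR(t)|\le Cr^{d-1}\jt\qquad\text{for all }r\ge2\text{ and }|t|\le r.
\]
\end{theorem}

Theorem \ref{thm:2} covers $Q=[0,1]^d$ with any convex body $S$, symmetric or not. In that case $\cI=4(2\pi)^{-d-1}\sum_j|\pi_jS|$, where $\pi_j$ is the projection along the $j$th axis. So the bound \eqref{eq:IM} is replaced by an explicit second term. Unlike $C_d$ in \eqref{eq:IM}, our constant depends on $S$. It has to, since $\cI$ need not tend to zero when $S$ collapses onto a hyperplane.

\begin{remark}\label{rem:sharp}
The count $N(t)$ is the same for $(Q,2S,r)$ and $(Q,S,2r)$, so the two remainders differ by exactly $\cI(2r)^{d-1}t\log2$, where $\cI=\cI(Q,S)$. Hence the order of the remainder in Theorem \ref{thm:2} is optimal for $1\le|t|\le r$. For the same reason, the second term in \eqref{eq:law} cannot be asymptotically exact in general when $|t|\asymp r$, so the range in Theorem \ref{thm:1} is the natural one. We do not identify a third term, or the limiting profile for $|t|\asymp r$.
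\end{remark}

The theorems also describe individual eigenvalues and traces.

\begin{corollary}\label{cor}
\textup{(a)} Let $Q,S$ be admissible. If $r\to\infty$ and $k=\cV r^d+yr^{d-1}$ with $\log r\le|y|=o(r)$, then
\[
\log\frac{1-\lambda_k}{\lambda_k}=(1+o(1))\frac{y}{\cI\log(r/|y|)}.
\]
\textup{(b)} Let $Q,S$ be regular. Let $f$ be absolutely continuous on $[0,1]$, with $f(0)=0$ and $|f'(\lambda)|\le C(\lambda(1-\lambda))^{\delta-1}$ for some $\delta>0$. Then
\[
\tr f(\cT_r)=f(1)\cV r^d+\cI r^{d-1}\log r\int_0^1\frac{f(\lambda)-\lambda f(1)}{\lambda(1-\lambda)}\,d\lambda+O(r^{d-1}).
\]
\end{corollary}

For example, $f(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$ gives the entanglement entropy of the free Fermi gas as $\frac{\pi^2}3\cI r^{d-1}\log r+O(r^{d-1})$. The leading term is due to Leschke, Sobolev and Spitzer \cite{LSS}.

The main idea of the proofs is to sort the eigenvalues in the plunge region by distance to the boundaries. Put $L\approx\jt$. The relevant distances run from $L/r$ to $1$, and we show in Section \ref{sec:sep} that cutting the operator at one distance affects only $O(r^{d-1}L)$ eigenvalues, with no logarithm. Between two cuts, one boundary can be replaced by flat pieces, and the operator becomes a direct sum of convolutions in the logarithm of the distance. This is done in Section \ref{sec:red}. For admissible sets we need $o(\log(r/L))$ cuts, and for regular sets a bounded number. To lose nothing further in the second case, we use that the errors are concentrated near the cuts; see Lemma \ref{lem:count}.

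\subsubsection{Related work}

\emph{Uniform bounds.} Marceca, Romero and Speckbacher \cite{MRS} and Hughes, Israel and Mayeli \cite{HIM} proved bounds of the type \eqref{eq:IM} for two domains with Ahlfors regular boundaries. Kulikov and Dam Larsen \cite{KDL} bounded the left side of \eqref{eq:plunge} by $Cr^{d-1}t\log^2(Cr/t)$ for admissible sets. They removed one logarithm when one set is a finite union of parallelepipeds, and conjectured that this is always possible. They also gave a lower bound of matching order for two boxes and $t\ge C\log r$, and found the order of $N(t)$ for $t\ge Cr$. Their conjectured upper bound was proved by Azimifard \cite[Theorem 1.2]{Az1}. Formula \eqref{eq:plunge} shows that this bound is attained by every admissible pair, and gives its constant. For two intervals, see \cite{KRD,Ku,Az2} for results at moving thresholds.

\emph{Fixed thresholds.} For fixed $t$, Theorem \ref{thm:1} is the Widom--Sobolev formula \cite{LW,So1,So2}. According to \cite{KDL}, Fournais, Dam Larsen, Seiringer and Solovej have proved the underlying trace formula for polynomials and all sets of finite perimeter. These results have remainder $o(r^{d-1}\log r)$. Remainders of area order occur in work of Pfeiffer and Spitzer \cite{PS} on a magnetic Fermi gas. We are not aware of an earlier proof of Theorem \ref{thm:2} for general regular domains with $d\ge2$, even at $t=0$.

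\emph{Methods.} The use of Schatten quasi-norms with exponent $1/L$ comes from \cite{HIM,KDL}, and the use of Whitney separation from \cite{KDL}. Lemma \ref{lem:sep}(a) is essentially \cite[Theorem 9.1]{Az1}; we prove it together with a refinement that we need. The Mellin diagonalization goes back to \cite{LW}, and the reduction to half-spaces and their slices to \cite{Wi2,So1}. We do not use any known trace asymptotics.

\section{Notations and Preliminaries}

We write $[F]_a=\{x:\dist(x,F)\le a\}$, and $\cN(F,a)$ for the least number of sets of diameter at most $a$ that cover $F$. For admissible $Q$ we have $\cN([\partial Q]_a,a)\lesssim a^{1-d}$ for $0<a\le1$. Implicit constants, and the constants $C,\kappa>0$, depend only on $d,Q,S$ and may change from line to line. When $d=1$, tangential variables are absent, and a $(d-1)$-cube is a point of measure one.

For a projection $\Pi$, let $\Pi^\perp=1-\Pi$. For a compact self-adjoint $X$ and $s>0$, let $n(X,s)$ be the number of eigenvalues larger than $s$. We write $\phi(D)$ for the Fourier multiplier with symbol $\phi$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

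Throughout, $L\ge1$ is a parameter, and
\[
p:=1/L,\qquad h:=L/r,\qquad M:=r^{d-1}.
\]
The sum of the $p$th powers of the singular values of $X$ is denoted $\cost X$. It is subadditive \cite[Theorem 11.5.9]{BS}:
\[
\cost{X+X'}\le\cost X+\cost{X'}.
\]
At most $e^C\cost X$ singular values of $X$ exceed $e^{-CL}$, and $\|X\|_2^2\lesssim\cost X$ if $\|X\|\lesssim1$. Once a \emph{budget} $\cE$ has been specified, $X\approx X'$ means $\cost{X-X'}\lesssim\cE$. This relation is preserved by taking adjoints and by multiplying by operators of norm $O(1)$, and it may be used a bounded number of times.

We shall use the Floquet decomposition. Let $X$ be a bounded operator on $L^2(\R^j\times\R^{j'})$ that commutes with translations by $w\Z^j$. Let $F=\tau\times\R^{j'}$, with $\tau$ a cube of side $w$. Then $X$ is a direct integral of operators $X_\theta$ on $L^2(F)$, for $\theta\in\R^j/2\pi w^{-1}\Z^j$. The map $X\mapsto X_\theta$ respects products and adjoints. The fiber of a Fourier multiplier is obtained by restricting the first frequency variable to $\theta+2\pi w^{-1}\Z^j$. The sum of all translates of an operator on $L^2(F)$ has that operator as every fiber. If $\E$ is the mean over $\theta$, then $\E X_\theta^*X_\theta=P_FX^*XP_F$. By concavity of $T\mapsto\tr T^{p/2}$ on positive operators, we get
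\begin{equation}\label{eq:floquet}
\E\cost{X_\theta}\le\cost{XP_F},\qquad \E\|X_\theta\Theta\|_2^2=\|X\Theta\|_2^2\quad\text{for projections }\Theta\le P_F.
\end{equation}

\subsection{Basic properties of SSLOs}\label{sec:basic}

For two orthogonal projections $P,B$, the commutator $A=[P,B]$ satisfies
\begin{equation}\label{eq:anti}
A^*=-A,\qquad PA=AP^\perp,\qquad BA=AB^\perp.
\end{equation}
Fix $t_1,t_2\in[-L,L]$ with $t_1-t_2\ge1$, and put $\epsilon_j=\epsilon(t_j)$. Define
\begin{align*}
s&:=\epsilon_1\epsilon_2(1-\epsilon_1)(1-\epsilon_2),\\
g(\lambda)&:=s+(\lambda-\epsilon_1)(\epsilon_2-\lambda)\big((1-\epsilon_1)(1-\epsilon_2)(1-\lambda)+\epsilon_1\epsilon_2\lambda\big).
\end{align*}
The last factor lies between $e^{-CL}$ and $1$ on $[0,1]$. Hence $g(\epsilon(t))>s$ exactly when $t_2<t<t_1$, and
\begin{equation}\label{eq:trans}
s\ge e^{-CL},\qquad |g(\epsilon(t))-s|\ge e^{-CL}\min\{1,|t-t_1|,|t-t_2|\}.
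\end{equation}
Since $g(0)=g(1)=0$, we can write $g(\lambda)=\lambda(1-\lambda)(b_0+b_1(1-\lambda))$ with $|b_0|,|b_1|\lesssim1$. For self-adjoint $P,B$, set
\[
Z(P,B):=b_0+b_1(P+B-PB-BP),\qquad \Gamma(P,B):=[P,B]^*Z(P,B)[P,B].
\]
Note that $\Gamma(P,B)=\Gamma(B,P)$. If $\Pi$ is a projection commuting with $P$, then
\begin{equation}\label{eq:compress}
\Gamma(P,\Pi B\Pi)=(\Pi A\Pi)^*Z(P,B)(\Pi A\Pi).
\end{equation}
If $P$ and $B$ are projections, a direct computation on the ranges of $P$ and $P^\perp$ gives
\begin{equation}\label{eq:blocks}
\Gamma(P,B)=g(PBP)\oplus g(P^\perp B^\perp P^\perp).
\end{equation}
The operators $PBP$ and $P^\perp B^\perp P^\perp$ are intertwined by $A$, so they have the same eigenvalues in $(0,1)$, with multiplicity.

Unless stated otherwise, $P=P_Q$, $B=B_{rS}$, $A=[P,B]$ and $G=\Gamma(P,B)$. Thus
\begin{equation}\label{eq:window}
n(G,s)=2\,\#\{k:\epsilon_1<\lambda_k<\epsilon_2\}.
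\end{equation}
Conjugating by the Fourier transform and a dilation turns $(B_{rS},P_Q)$ into $(P_S,B_{-rQ})$. So each statement about $G$ has a \emph{dual} statement, with space and frequency exchanged.

Let $k$ be the convolution kernel of $B$. By Plancherel's theorem,
\[
\int|k(z)|^2|e^{iy\cdot z}-1|^2dz\lesssim|rS\,\triangle\,(rS+y)|\lesssim M|y|.
\]
Averaging over $|y|\le1/a$ gives $\int_{|z|\ge a}|k|^2\lesssim M/a$. Also $\int|k|^2\lesssim r^d$. Therefore,
\begin{equation}\label{eq:HS}
\|P_{F'}BP_F\|_2^2\lesssim M\int_F\frac{dx}{\dist(x,F')+1/r}.
\end{equation}

\section{Separation of scales}\label{sec:sep}

In this section, $\Omega\subset\R^d$ is any measurable set with bounded boundary. Half-lines are allowed when $d=1$.

\subsection{Local estimates}

\begin{lemma}\label{lem:box}
If $\diam F\le a$ and $\diam F'\le L/a$, then $\cost{B_{F'}P_F}\lesssim L^d$.
\end{lemma}

\begin{proof}
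After translations, $|x\cdot\xi|\le L$ on $F\times F'$, and $|F||F'|\lesssim L^d$. The Taylor polynomial of $e^{-ix\cdot\xi}$ of degree less than $n$ is a kernel of rank at most $n^d$. For $n\ge20L$, the remainder has norm $\lesssim L^{d/2}(eL/n)^n\lesssim e^{-n}$. So the sum in question is $\lesssim L^d+\sum_nn^{d-1}e^{-n/L}\lesssim L^d$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $a>0$ and $\cE=L^d\cN(\partial\Omega,L/a)$.

\textup{(a)} If $\diam F\le a\le\dist(F,F')$, then $\cost{P_{F'}B_\Omega P_F}\lesssim\cE$.

\textup{(b)} There is a function $0\le\phi\le1$, equal to $\chi_\Omega$ outside $[\partial\Omega]_{L/2a}$, such that $\cost{P_{F'}\phi(D)P_F}\lesssim\cE/R$ whenever $R\ge1$ and $\diam F\le Ra\le\dist(F,F')$.
\end{lemma}

\begin{proof}
Part (a) follows from (b) with $R=1$, on applying Lemma \ref{lem:box} to a cover of the support of $\chi_\Omega-\phi$. For (b), rescale so that $a=1$. Fix a smooth probability density $u$ supported in $|\xi|\le1/(10(d+1))$. Put
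\[
n_j=2^j\lceil4(d+1)L\rceil,\qquad \phi_j=\chi_\Omega*u^{*n_j},\qquad\phi=\phi_0.
\]
Then $\phi_j=\chi_\Omega$ outside $[\partial\Omega]_{2^{j-1}L}$. Let $\varphi(z)=\int u(\xi)e^{iz\cdot\xi}d\xi$ and $\eta=\sup_{|z|\ge R/2}|\varphi(z)|$. We have $\eta\le1-\kappa$ and $\eta\lesssim R^{-d-1}$.

The kernel of $\phi_j(D)$ is the kernel of $B_\Omega$ times $\varphi^{n_j}$. Let $\psi(z)=\psi_1(z/R)$ be a smooth cutoff, equal to $0$ for $|z|\le R/2$ and to $1$ for $|z|\ge3R/4$. Replacing $\varphi^{n_j}$ by $\psi\varphi^{n_j}$ does not change $P_{F'}\phi_j(D)P_F$. The new multiplier is bounded by a constant times the $L^1$ norm of the Fourier transform of $\psi\varphi^{n_j}$. Since $\varphi$ is a Schwartz function,
\[
\|P_{F'}\phi_j(D)P_F\|\lesssim\|\psi\varphi^{n_j}\|_{H^d}\lesssim n_j^d\eta^{n_j-d-1}\le n_j^d\eta^{n_j/2}.
\]
Thus $P_{F'}\phi(D)P_F=\sum_{j\ge0}X_j$, where $X_j=P_{F'}(\phi_j-\phi_{j+1})(D)P_F$ satisfies $\|X_j\|\le1$ and $\|X_j\|^{p/2}\lesssim2^{jd}\eta^{2^j}$.

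Put $L_j=2^{j+1}L$. Cover $F$ by $O(R^d)$ sets of diameter $1$, and cover the support of $\phi_j-\phi_{j+1}$ by $O(\cN(\partial\Omega,L))$ sets of diameter $L_j$. Lemma \ref{lem:box}, with $L_j$ in place of $L$, bounds the sum of the $(1/L_j)$th powers of the singular values of $X_j$ by $C2^{jd}R^d\cE$. Since $1/L_j\le p/2$,
\[
\sum_j\cost{X_j}\lesssim R^d\cE\sum_j4^{jd}\eta^{2^j}\lesssim R^d\eta\,\cE\lesssim\cE/R.\qedhere
\]
\end{proof}

Let $Q,S$ be admissible and $h\le1$. For $a\ge h$ we have $L^d\cN(\partial(rS),L/a)\lesssim L(ra)^{d-1}$. By subdividing $F$, we obtain
\begin{equation}\label{eq:sep}
\cost{P_{F'}BP_F}\lesssim L(ra)^{d-1}\cN(F,a)\qquad\text{if }a\ge h\text{ and }\dist(F,F')\gtrsim a.
\end{equation}
Covering $[\partial Q]_h$ by $O(h^{1-d})$ sets and using Lemma \ref{lem:box}, we also obtain
\begin{equation}\label{eq:collar}
\cost{BP_{[\partial Q]_h}}\lesssim ML.
\end{equation}

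We record two crude bounds. Take $L=1$, and split $Q$ into $Q\cap[\partial Q]_h$ and dyadic layers of distance to $\partial Q$. Then \eqref{eq:sep} and \eqref{eq:collar} give $\sum_k\sqrt{\lambda_k(1-\lambda_k)}=\|P^\perp BP\|_1\lesssim M\log r$. Next, take $L=r+|t|$ and apply Lemma \ref{lem:box} to $BP$. These two estimates give, for all $t\in\R$,
\begin{equation}\label{eq:crude}
|N(t)-N(0)|\lesssim e^{|t|/2}M\log r,\qquad N(t)\lesssim(r+|t|)^d.
\end{equation}

\subsection{Cutting at one scale}

The next result says that, on the range of the commutator, being far from the spatial boundary is the same as being close to the frequency boundary.

\begin{proposition}\label{prop:cut}
Let $Q,\Omega$ be measurable sets with bounded boundaries, and put $P=P_Q$, $B=B_\Omega$, $A=[P,B]$, $G=\Gamma(P,B)$. For $a>0$, let
\[
U_a:=P_{[\partial Q]_a},\qquad W_a:=B_{[\partial\Omega]_{L/a}}.
\]
With the budget $\cE=L^d\cN(\partial Q,a)\cN(\partial\Omega,L/a)$,
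\[
[U_a,A]\approx0,\qquad U_a^\perp A\approx W_aA,\qquad[U_a,G]\approx0,\qquad U_a^\perp G\approx W_aG.
\]
\end{proposition}

For admissible $Q,S$, with $\Omega=rS$ and $h\le a\le1$, the budget is $O(ML)$. For two half-lines it is $L$, for every $a>0$.

\begin{proof}
Write $U=U_a$ and $W=W_a$. Lemma \ref{lem:box} gives $UW\approx0$. We claim that
\begin{equation}\label{eq:far}
U^\perp AW^\perp\approx0.
\end{equation}
Replacing $Q$ by its complement changes only the sign of $A$. So it suffices to consider $P_FAW^\perp=P_FBP^\perp W^\perp$, where $F=Q\setminus[\partial Q]_a$. Take $\phi$ from Lemma \ref{lem:sep}(b). The layer of $F$ at distance between $2^ja$ and $2^{j+1}a$ from $\partial Q$ splits into $O(\cN(\partial Q,a))$ sets of diameter at most $2^ja$. Summing over $j\ge0$ gives $P_F\phi(D)P^\perp\approx0$. The operator $B-\phi(D)$ contains the factor $B_{F'}$, where $F'=[\partial\Omega]_{L/2a}$. Split $F'$ into $O(\cN(\partial\Omega,L/a))$ sets of diameter at most $L/2a$. Lemma \ref{lem:sep}(a), with space and frequency exchanged, gives $B_{F'}P^\perp W^\perp\approx0$. This proves \eqref{eq:far}.

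Now $U^\perp AU\approx U^\perp AWU\approx0$. Taking adjoints, we find $[U,A]\approx0$. In the same way, $[W,A]\approx0$. Hence
\[
U^\perp A\approx U^\perp AW\approx U^\perp WA\approx WA,
\]
and multiplying on the right gives $U^\perp G\approx WG$. Since $W$ commutes with $B$, \eqref{eq:anti} gives
\[
[U,B]A=UAB^\perp-BUA\approx W^\perp(AB^\perp-BA)=0.
\]
Also $[U,P]=0$. By the Leibniz rule, $[U,G]$ is a bounded sum of products, each containing either $[U,A]$, or $[U,B]XA$ with $X$ a polynomial in $P,B$. By \eqref{eq:anti}, $XA=AX'$ for another such polynomial $X'$. Thus $[U,G]\approx0$.
\end{proof}

\section{Technical tools}

\subsection{Estimating the eigenvalues of perturbed circle operators}

A \emph{circle operator of length} $\Lambda_i>0$ is an operator on $L^2(0,\Lambda_i)$ with eigenfunctions $e^{itu/2\pi}$ and eigenvalues $g(\epsilon(t))$, where $t$ runs through a coset of $4\pi^2\Lambda_i^{-1}\Z$. A \emph{model} is a direct sum of finitely many circle operators and a zero operator. Its \emph{interior projections} $\Theta_k$, $k\ge0$, act by restriction to $(k,\Lambda_i-k)$ on each circle, and vanish on the zero summand.

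The following notions are needed only for Theorem \ref{thm:2}.

\begin{definition}
Let $(\Theta_k)_{k\ge0}$ be any decreasing family of projections. An operator $X$ with $\|X\|\lesssim1$ is \emph{$\cE$-local}, respectively \emph{$\cE$-remote}, if for a constant $\kappa\in(0,1)$ and all $k\ge1/\kappa$,
\[
\|\Theta_{\kappa k}^\perp X\Theta_k\|_2^2\lesssim\cE e^{-\kappa k},\qquad\text{respectively}\qquad\|X\Theta_k\|_2^2\lesssim\cE e^{-\kappa k}.
\]
\end{definition}

Remote operators are local. Inserting $\Theta_{\kappa k}+\Theta_{\kappa k}^\perp$ between two factors proves the \emph{product rule}: a product of boundedly many $\cE$-local operators is $\cE$-local, and it is $\cE$-remote if one factor is $\cE$-remote.

\begin{lemma}\label{lem:count}
Let $X_0$ be a model with $n_0$ circles of total length $\Lambda_*$. Let $E$ be self-adjoint, with $\cost E\lesssim\cE$. Then
\[
\Big|n(X_0+E,s)-\frac{t_1-t_2}{4\pi^2}\Lambda_*\Big|\lesssim\cE+n_0+e^{-L}\Lambda_*.
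\]
If $E$ is also $\cE$-remote for the interior projections, the term $e^{-L}\Lambda_*$ can be omitted.
\end{lemma}

\begin{proof}
Clearly $n(X_0,s)=(t_1-t_2)\Lambda_*/4\pi^2+O(n_0)$. By \eqref{eq:trans}, there is $\eta=e^{-CL}<s$ such that $|g(\epsilon(t))-s|\le\eta$ only when $t$ is within $e^{-L}$ of $t_1$ or $t_2$. So $X_0$ has $O(n_0+e^{-L}\Lambda_*)$ eigenvalues within $\eta$ of $s$. Since $E$ has $O(\cE)$ singular values above $\eta$, the first claim follows from Weyl's inequalities.

For the second claim we use the Birman--Schwinger principle. On each circle, replace by zero the eigenvalues for which $t$ is at distance less than $4\pi^2/\Lambda_i$ from $\{t_1,t_2\}$. Call the resulting operator $X_1$. Then $X_1-X_0$ has rank at most $4n_0$. The function $g(\epsilon(t))$ has a bounded second derivative, so \eqref{eq:trans} gives
\[
\frac1{g(\epsilon(t))-s}=\frac{c_1}{t-t_1}+\frac{c_2}{t-t_2}+c(t),\qquad|c_1|,|c_2|,\|c\|_\infty\le e^{CL}.
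\]
Consider the operator on a circle with eigenvalue $(t-t_j)^{-1}$ on the unchanged modes, and $0$ on the others. Up to a factor of constant modulus $1/4\pi^2$, its convolution kernel is $\sum_ne^{2\pi inu/\Lambda_i}/(n+\beta)$ for some $\beta\in[0,1)$. At most four terms are omitted from the sum, including all those with $|n+\beta|<1$. This kernel is bounded by an absolute constant, because $\sum_{n\ge1}\sin(nu)/n$ is bounded.

Let $\delta=\kappa/8$, with $\kappa$ the constant in the remoteness of $E$. Let $\zeta$ be the weight equal to $e^{-\delta k}$ on the range of $\Theta_k-\Theta_{k+1}$, for integers $k\ge0$, and to $1$ on the zero summand. It is invertible, and its $L^2$ norm on each circle is $O(1)$. Therefore
\[
\|\zeta(X_1-s)^{-1}\zeta\|\le e^{C_1L}
\]
for a constant $C_1$. Put $E'=\zeta^{-1}E\zeta^{-1}$ and $\Pi=\Theta_{k_0}^\perp$, where $k_0=\lceil C_2L\rceil$. Then $\cost{\Pi E'\Pi}\le e^{2\delta k_0p}\cost E\lesssim\cE$. Since $E$ is self-adjoint and remote,
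\[
\|E'-\Pi E'\Pi\|_2\le2\sum_{k\ge k_0}e^{2\delta k}\|E\Theta_k\|_2\lesssim\cE^{1/2}e^{-\kappa k_0/4}.
\]
For a large constant $C_2$, it follows that $E'=E_1+E_2$, with $E_1,E_2$ self-adjoint, $E_1$ of rank $O(\cE)$, and $\|E_2\|\le\frac12e^{-C_1L}$. The operator $X_1+y\zeta E_2\zeta-s$ is then invertible for $0\le y\le1$. Hence $n(X_1+\zeta E_2\zeta,s)=n(X_1,s)$. The remaining perturbations have rank $O(\cE+n_0)$.
\end{proof}

\subsection{Flatness and slices of admissible sets}

Let $v$ be a unit vector and $y\in v^\perp$. For almost every $y$, the slice $S_{v,y}=\{x\in\R:y+xv\in S\}$ is a finite union of intervals, up to a null set. Let $m_v(y)$ be the number of endpoints. Let $\gamma_v(y)$ be the least distance between two of them, with $\gamma_v(y)=1$ for empty slices. The slicing theorem \cite[Section 3.11]{AFP} says that the positive and negative parts of $\partial_v\chi_S$ are the integrals over $y$ of the counting measures on the left and right endpoints. In particular,
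\[
\Phi_S(v):=\int_{v^\perp}m_v(y)\,dy=\int|v\cdot\nu_S|\,d\sigma_S
\]
is a Lipschitz function of $v$, and $\int\Phi_S(\nu_Q)d\sigma_Q=(2\pi)^{d+1}\cI$. Set
\[
\Psi_S(\delta):=\sup_{|v|=1}\int_{\gamma_v(y)<\delta}m_v(y)\,dy\lesssim1.
\]

\begin{lemma}\label{lem:geom}
Let $Q,S$ be admissible.

\textup{(a)} $\omega_Q(a)\to0$ as $a\to0$.

\textup{(b)} Let $I$ be a cube with center $z$ and side $R$, and let $\beta=\osc_Q(z,dR)$. There is a half-space $H$, with inner unit normal $v$, such that $\int_I|\nu_Q-v|\,d\sigma_Q\le\beta$ and $|(Q\triangle H)\cap I|\lesssim R\beta$.

\textup{(c)} $\Psi_S(\delta)\to0$ as $\delta\to0$. If $S$ is regular, then $\Psi_S(\delta)\lesssim\delta^\kappa$.
\end{lemma}

The proof is given in Section \ref{sec:app}.

\section{Reduction to circle operators}\label{sec:red}

\subsection{Main technical result}

\begin{proposition}\label{prop:main}
Let $Q,S$ be admissible. Let $h<1$ and $\Lambda=\log(1/h)$. Let $q\ge4$ be an integer, and put $K=h^{-1/(2q)}$. Suppose that $K$ exceeds a large constant, and that
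\begin{equation}\label{eq:hyp}
\omega_Q(a)+\omega_S(a)\le K^{-2d-3}\qquad\text{for }0<a\le2dh^{1/4}.
\end{equation}
Set $q_*=q+\int_{\sqrt h}^3(\Psi_Q+\Psi_S)(\delta)\,d\delta/\delta$. Then, for $t_1,t_2\in(-L,L)$ with $t_1-t_2\ge1$,
\begin{equation}\label{eq:main}
|N(t_1)-N(t_2)-\cI M(t_1-t_2)\Lambda|\lesssim MLq_*+e^{-L}M\Lambda.
\end{equation}
The implicit constant does not depend on $q$ or $K$. If $Q,S$ are regular, the left side is at most $C(q,Q,S)ML$.
\end{proposition}

The rest of this section proves Proposition \ref{prop:main}. In the next three lemmas we fix scales
\[
h\le\rho,\qquad\ell=K\rho\le\sqrt h,\qquad w=K\ell,\qquad R=Kw\le h^{1/4},
\]
and we call $D=\{x:\rho<\dist(x,\partial Q)\le\ell\}$ a \emph{block}.

\subsubsection{Flattening a block}

A \emph{cell} is a set which, after a rigid change of coordinates, has the form
\[
Y=\tau^\circ\times\Sigma,\qquad\Sigma:=\{x_d:2\rho<|x_d|<\ell/2\}.
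\]
Here $\tau^\circ$ is the $(d-1)$-cube of side $w-2\ell$ concentric with a cube $\tau$ of side $w$. We write $v_Y$ for the direction of the $x_d$-axis, $P_+$ for the projection onto $\{x_d>0\}$, and $G_Y:=\Gamma(P_+,P_YBP_Y)$.

\begin{lemma}\label{lem:flat}
There is a family of $O(w^{1-d})$ disjoint cells such that
\[
\Big\|P_DGP_D-\sum_YG_Y\Big\|_p^p\lesssim ML,\qquad\Big|w^{d-1}\sum_Y\Phi_S(v_Y)-(2\pi)^{d+1}\cI\Big|\lesssim\frac1K.
\]
If $Q$ is regular, then each cell lies in $D$, and $\chi_Q=\chi_{\{x_d>0\}}$ on it.
\end{lemma}

\begin{proof}
The budget is $ML$.

\textbf{Step 1. Truncating the kernel.} For $h\le a\le1$, take a grid of cubes of side $a/(2\sqrt d)$. Let $B^a$ be the sum of $P_IBP_{I'}$ over all pairs of touching or equal cubes. This operator is self-adjoint, $\|B^a\|\le3^d$, and its kernel vanishes for $|x-y|>a$. By \eqref{eq:sep},
\begin{equation}\label{eq:trunc}
\cost{P_F(B-B^a)}\lesssim L(ra)^{d-1}\cN(F,a)\qquad\text{for every set }F.
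\end{equation}
Hence $U_aA\approx U_a[P,B^a]=[P,B^a]$. With $\widetilde B=B^\ell-B^\rho$ and $\widetilde A=[P,\widetilde B]$, we get $P_DA\approx\widetilde A\approx AP_D$.

Let $a$ run through a geometric sequence from $\rho$ to $\ell$, with ratio in $[2,4]$. Telescoping $\widetilde B$ and using \eqref{eq:trunc}, we find for any sets $F,Q'$ that
\begin{equation}\label{eq:buffer}
\cost{P_F[P_{Q'},\widetilde B]}\lesssim ML\sum_aa^{d-1}\cN(F\cap[\partial Q']_a,a).
\end{equation}

\textbf{Step 2. Choosing the cells.} Take a grid of cubes $I$ of side $R$. Let $F_0$ be the $5dw$-neighborhood of its hyperplanes. Under a random translation of the grid, a given set of diameter at most $w$ meets $F_0$ with probability $O(1/K)$. So we can position the grid so that
\begin{equation}\label{eq:grid}
\sigma_Q(F_0)\lesssim K^{-1},\qquad\sum_aa^{d-1}\cN(F_0\cap[\partial Q]_a,a)\lesssim K^{-1}\log K.
\end{equation}
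There are $O(R^{1-d})$ closed cubes $I$ that meet $\partial Q$. For each, take $H_I,v_I,\beta_I$ from Lemma \ref{lem:geom}(b). Let $Q'$ agree with $H_I$ on these cubes, and with $Q$ elsewhere. By \eqref{eq:hyp},
\[
\sum_I\beta_I\lesssim\omega_Q(2dR)\le K^{-2d-3},\qquad|Q\triangle Q'|\lesssim\rho K^{-2d}.
\]
A cube meeting $Q\triangle Q'$ either lies in this set or meets $\partial Q\cup\partial Q'$. Also $\partial Q'$ lies in the union of the sets $\partial I$ and $I\cap\partial H_I$. Thus $\cN(Q\triangle Q',a)\lesssim a^{1-d}$ for $a=\rho,\ell$. Writing $P'=P_{Q'}$ and $\widetilde A'=[P',\widetilde B]$, we conclude from \eqref{eq:trunc} that
\begin{equation}\label{eq:replace}
\widetilde A\approx\widetilde A',\qquad P\widetilde A\approx P'\widetilde A.
\end{equation}

Tile each hyperplane $\partial H_I$ by cubes $\tau$ of side $w$. Select the tiles whose centers lie in $I$, at distance at least $3dw$ from $\partial I$. Use coordinates in which $H_I=\{x_d>0\}$. The boxes $\tau\times(-w,w)$ of the selected tiles are disjoint, and they lie at distance at least $2dw$ from $\partial I$. Discard a tile if its box meets $Q\triangle Q'$ in measure more than $\rho^d/K$. The number discarded is $\lesssim\rho^{1-d}K^{1-2d}=w^{1-d}/K$. The remaining tiles define our cells, which are more than $\ell$ apart. Let $\cY$ be their union.

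\textbf{Step 3. The operator estimate.} We claim that $P_\cY^\perp\widetilde A\approx0$. On $F_0$, use \eqref{eq:buffer} for $Q$, and \eqref{eq:grid}. Elsewhere we may work with $\widetilde A'$, whose range is supported in $[\partial Q']_\ell$. A point of $[\partial Q']_\ell\setminus(F_0\cup\cY)$ lies in $\tau\times[-\ell,\ell]$ for a selected tile $\tau$. Such points fall into three sets.
\begin{itemize}
\item The tile was discarded, or $x'\notin\tau^\circ$. Each term of the sum in \eqref{eq:buffer} is then $O(1/K)$.
\item $|x_d|\ge\ell/2$. Only $O(1)$ terms in \eqref{eq:buffer} are nonzero, and each is $O(1)$.
\item $|x_d|\le2\rho$. Here we apply \eqref{eq:trunc} with $a=\rho$ and $a=\ell$.
\end{itemize}
This proves the claim.

Put $\widehat B=\sum_YP_YBP_Y$. By \eqref{eq:trunc} and the separation of the cells,
\[
P_\cY BP_\cY\approx P_\cY B^\ell P_\cY=\sum_YP_YB^\ell P_Y\approx\widehat B.
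\]
Also $P_\cY[P',B^\rho]=0$. Hence $\widetilde A\approx P_\cY\widetilde A'P_\cY\approx\widehat A:=[P',\widehat B]$. Using \eqref{eq:replace}, we obtain
\[
P_DGP_D\approx\widetilde A^*Z(P,B)\widetilde A\approx\widetilde A^*Z(P',B)\widetilde A\approx\widehat A^*Z(P',P_\cY BP_\cY)\widehat A\approx\Gamma(P',\widehat B)=\sum_YG_Y.
\]

\textbf{Step 4. The area estimate.} Let $\psi$ be a function on $I$ with $0\le\psi\le1$ and $|\nabla\psi|\lesssim1/w$, which vanishes on $\partial I$ and equals $1$ on $I\setminus F_0$. Integration by parts in the direction $v_I$ gives
\[
\Big|\int_{\partial H_I}\psi-\int\psi\,d\sigma_Q\Big|\le\beta_I+\int_{(Q\triangle H_I)\cap I}|\nabla\psi|\lesssim K\beta_I.
\]
On $\partial H_I$, the indicator of the selected tiles lies between two such functions. So the area of these tiles is $\sigma_Q(I)+O(K\beta_I+\sigma_Q(I\cap F_0))$. Multiply by $\Phi_S(v_I)$ and sum over $I$. The second estimate of the lemma follows from the Lipschitz continuity of $\Phi_S$, from \eqref{eq:grid}, and from the bound on the number of discarded tiles.

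\textbf{Step 5. Regular sets.} If $Q$ is Lipschitz, a ball of radius $\rho$ centered on $\partial Q$ meets both $Q$ and its complement in measure at least $\kappa\rho^d>\rho^d/K$. Let $x$ lie in a cell. Every ball of radius $\rho$ centered within $\rho$ of $x$ lies in the box of the tile, on one side of $\partial H_I$. Since the tile was not discarded, no such ball is centered on $\partial Q$. Thus $\dist(x,\partial Q)>\rho$. The ball of radius $\rho$ about $x$ cannot lie in $Q\triangle H_I$, so $\chi_Q(x)=\chi_{H_I}(x)$. Finally, the ball of radius $\rho$ about $(x',0)$ must meet $\partial Q$, so $\dist(x,\partial Q)\le\ell/2+\rho\le\ell$.
\end{proof}

\subsubsection{Making a cell periodic}

Fix a cell $Y$. Write $P_\Sigma$ for the projection onto $\{x_d\in\Sigma\}$. Let $G_{Y,\theta}$ be the Floquet fiber of $\Gamma(P_+,P_\Sigma BP_\Sigma)$ on $L^2(\tau\times\R)$. Expanding in tangential Fourier modes, and writing $v=v_Y$, we have
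\begin{equation}\label{eq:fibers}
G_{Y,\theta}=\bigoplus_{\xi'\in\theta+2\pi w^{-1}\Z^{d-1}}\Gamma\big(P_+,P_\Sigma B_{rS_{v,\xi'/r}}P_\Sigma\big),
\end{equation}
where each summand acts on $L^2(\R)$. From \eqref{eq:HS} we get
\begin{equation}\label{eq:wall}
\|P_{\{x'\notin\tau^\circ\}}BP_Y\|_2^2\lesssim M\ell w^{d-2}\log r=(rw)^{d-1}K^{-1}\log r.
\end{equation}

\begin{lemma}\label{lem:per}
The operator $E_Y=G_Y-G_{Y,\theta}$ on $L^2(\tau\times\R)$ satisfies
\[
\E\cost{E_Y}\lesssim L(rw)^{d-1},\qquad\E\|E_Y\|_2^2\lesssim(rw)^{d-1}K^{-1}(L\log K+\log r).
\]
\end{lemma}

\begin{proof}
Let $Y^*$ be the union of the translates $Y+wn$, $n\in\Z^{d-1}$. Put $B'=\sum_nP_{Y+wn}BP_{Y+wn}$. Every fiber of $\Gamma(P_+,B')$ equals $G_Y$. By \eqref{eq:compress}, the difference $\Gamma(P_+,P_\Sigma BP_\Sigma)-\Gamma(P_+,B')$ is a bounded sum of products of periodic operators of norm $O(1)$. Each product contains one of
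\[
\Delta=P_{Y^*}BP_{Y^*}-B',\qquad\Delta'=P_\Sigma[P_+,B](P_\Sigma-P_{Y^*}),
\]
or an adjoint. We apply \eqref{eq:floquet} to these two operators, with $F=\tau\times\R$.

First, $\Delta P_F=P_{Y^*\setminus Y}BP_Y$. This is estimated by \eqref{eq:sep} with $a=\ell$, and by \eqref{eq:wall}. Next, split $\Delta'P_F$ according to the dyadic size $a$ of $|x_d|$. The commutator connects only opposite sides of the hyperplane, so \eqref{eq:sep} gives
\[
\|\Delta'P_F\|_2^2\lesssim\cost{\Delta'P_F}\lesssim\sum_aL(ra)^{d-1}\frac{\ell w^{d-2}}{a^{d-1}}\lesssim L(rw)^{d-1}K^{-1}\log K.\qedhere
\]
\end{proof}

\subsubsection{The one-dimensional operators}

Let $\Theta_k'$ be the projection onto $\{2\rho e^k<|x_d|<\ell e^{-k}/2\}$. It vanishes if $e^{2k}\ge K$.

\begin{lemma}\label{lem:1d}
Let $\Omega=rS_{v,y}$ come from a slice with $m=m_v(y)\ge2$ and $\gamma=\gamma_v(y)$. Put
\[
X=\Gamma(P_+,P_\Sigma B_\Omega P_\Sigma),\qquad\rho_1=\min\{\ell/2,\max\{2\rho,3h/\gamma\}\}.
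\]
There are an isometry $\cJ$ and a model $X_0$, with $2m$ circles of length $\log(\ell/2\rho_1)$ (none if this is zero), such that $E=\cJ X\cJ^*-X_0$ satisfies
\begin{equation}\label{eq:1dcost}
\cost E\lesssim mL\big(1+\log(\rho_1/2\rho)\big).
\end{equation}
For each fixed $\delta>0$, $E$ is $mL\gamma^{-\delta}$-remote for the interior projections $\Theta_k$ of $X_0$. Moreover, for any bounded operator $T$ defined on $L^2(\R)$ and any $k\ge1$,
\begin{equation}\label{eq:transfer}
\|T\cJ^*\Theta_k\|_2^2\lesssim\|T\Theta_{k/2}'\|_2^2+m\|T\|^2e^{-k/2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Separating the endpoints.} Let $\Pi$ be the projection onto $\{\rho_1<|x|<\ell/2\}$. Apply Lemma \ref{lem:sep}(a) on dyadic intervals. It shows that $(P_\Sigma-\Pi)[P_+,B_\Omega]$ obeys the bound \eqref{eq:1dcost}. By \eqref{eq:compress}, we may replace $X$ by $X'=\Gamma(P_+,\Pi B_\Omega\Pi)$. If $\Pi=0$, take $\cJ=1$ and $X_0=0$, and we are done. Otherwise $L/\rho_1\le r\gamma/3$.

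Let $e_1,\dots,e_m$ be the endpoints of $\Omega$. Cut the frequency axis at the midpoints between consecutive endpoints, and let $\Pi_i$ be the frequency projection onto the piece containing $e_i$. Let $B_i$ be the frequency projection onto the half-line that agrees with $\Omega$ on this piece. Set
\[
G_i=\Gamma(P_+,B_i),\quad A_i=\Pi[P_+,B_i]\Pi,\quad X_i=\Gamma(P_+,\Pi B_i\Pi),\quad\Delta_i=\Pi_i^\perp A_i.
\]
Apply Proposition \ref{prop:cut} to two half-lines, at $a=\rho_1$ and $a=\ell/2$. With budget $L$, it gives
\begin{equation}\label{eq:half}
[\Pi,[P_+,B_i]]\approx0,\qquad[\Pi,G_i]\approx0,\qquad A_i\approx(W_{\rho_1}-W_{\ell/2})[P_+,B_i].
\end{equation}
Since $W_{\rho_1}\le\Pi_i$, we get $\cost{\Delta_i}\lesssim L$.

The operator $B_\Omega-\sum_iB_i$ is a multiple of the identity. So $A':=\Pi[P_+,B_\Omega]\Pi=\sum_iA_i$. Also $P_+A_i=A_iP_+^\perp$. With budget $mL$, it follows that
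\[
A'\approx\sum_i\Pi_iA_i\Pi_i,\qquad P_+A'\approx\sum_i\Pi_iP_+A_i\Pi_i.
\]
By \eqref{eq:compress}, $X'$ is a linear combination of terms $T_1^*T_2$ and $T_1^*B_\Omega T_2$, with $T_1,T_2\in\{A',P_+A'\}$. Since $\Pi_iB_\Omega\Pi_j=\delta_{ij}\Pi_iB_i\Pi_i$, we find $X'\approx\sum_i\Pi_iX_i\Pi_i$. For the isometry $\cJ f=(\Pi_if)_{i=1}^m$, this gives
\begin{equation}\label{eq:split}
\cJ X'\cJ^*\approx\bigoplus_i\Pi_iX_i\Pi_i\approx\bigoplus_iX_i\approx\bigoplus_i\Pi G_i\Pi.
\end{equation}
The last step uses \eqref{eq:compress} and \eqref{eq:half}.

\textbf{Step 2. Diagonalization.} Remove the modulation $e^{ie_ix}$. The kernel of $B_i$ becomes $\frac12\delta(x-y)\pm\frac{i}{2\pi}\,\mathrm{p.v.}\frac1{x-y}$. On either half-line, use the unitary change of variables $u=\log(|x|/\rho_1)$. It turns the compression of $1/(x-y)$ into convolution with $\pm1/(2\sinh(u/2))$. Recall that
\[
\mathrm{p.v.}\int_\R\frac{e^{-itu/2\pi}}{2\sinh(u/2)}\,du=-i\pi\tanh(t/2).
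\]
By \eqref{eq:blocks}, $G_i$ is the direct sum of two convolution operators $\mathsf G$, which multiply $e^{itu/2\pi}$ by $g(\epsilon(\pm t))$. The projection $\Pi$ becomes multiplication by the indicator $\chi$ of $(0,\Lambda_1)$, where $\Lambda_1=\log(\ell/2\rho_1)$. Reflecting this interval if necessary, we may take the plus sign.

The Floquet fibers $\mathsf G_\theta$, for the period $\Lambda_1$, are circle operators. Apply \eqref{eq:floquet} to $\mathsf G$ minus the sum of the translates of $\chi\mathsf G\chi$. Together with \eqref{eq:half}, this gives
\begin{equation}\label{eq:circle}
\begin{aligned}
\E\cost{\mathsf G_\theta-\chi\mathsf G\chi}&\le\cost{(1-\chi)\mathsf G\chi}\lesssim L,\\
\E\|(\mathsf G_\theta-\chi\mathsf G\chi)\Theta_k\|_2^2&=\|(1-\chi)\mathsf G\Theta_k\|_2^2.
\end{aligned}
\end{equation}
We choose $\theta$ for each circle in the next step. This defines $X_0$ and proves \eqref{eq:1dcost}.

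\textbf{Step 3. Remoteness.} On each copy of $L^2(\R)$, $\Theta_k$ is the projection onto $\{\rho_1e^k<|x|<\ell e^{-k}/2\}$. Spatial cutoffs commute with it, and $\Pi^\perp\Theta_k=0$. A frequency projection $T$ onto an interval or a half-line has off-diagonal kernel $O(1/|x-y|)$. Integrating its square gives
\begin{equation}\label{eq:loc1}
\|\Theta_{k/2}^\perp T\Theta_k\|_2^2\lesssim e^{-k/2}\qquad(k\ge1).
\end{equation}
So $\Pi_i$, $B_i$, $G_i$, $\Delta_i$ and $\Delta_i^*$ are $1$-local, and $B_\Omega$ is $m^2$-local. In particular, the second line of \eqref{eq:circle} is $O(e^{-\kappa k})$. By Markov's inequality, applied also to a weighted sum over integers $k$, there is a $\theta$ for which $\mathsf G_\theta-\chi\mathsf G\chi$ is $1$-remote and $\cost{\mathsf G_\theta-\chi\mathsf G\chi}\lesssim L$.

Next we show that $\Delta_i$ and $\Delta_i^*$ are $1$-remote. For fixed $y$, the kernel of $A_i$ is $e^{ie_ix}$ times a function of $x$ with total variation $O(1/|y|)$. Its Fourier transform is therefore $O(|y|^{-1}|\xi-e_i|^{-1})$. The projection $\Pi_i^\perp$ restricts to frequencies with $|\xi-e_i|\ge1/\rho_1$. Hence
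\[
\|\Delta_iP_{\{|y|>\rho_1e^k\}}\|_2^2\lesssim\int_{|y|>\rho_1e^k}\frac{\rho_1}{y^2}\,dy\lesssim e^{-k}.
\]
Thus $\Delta_i$ is remote. For $\Delta_i^*\Theta_k$, the same estimate controls the part of the range where $|y|>\rho_1e^{\kappa k}$, and locality controls the rest.

Each matrix entry of $\cJ X\cJ^*-\bigoplus_i\Pi G_i\Pi$ is, by Step 1, a sum of $O(m^C)$ products of bounded length. All the factors are $m^2$-local, and each product contains $\Pi^\perp$, $\Delta_i$ or $\Delta_i^*$. By the product rule, $E$ is $m^C$-remote. On the other hand, $\rho\ge h$ and \eqref{eq:1dcost} give $\|E\|_2^2\lesssim mL\log(C/\gamma)$. Since $m\lesssim1/\gamma$, a weighted geometric mean of these two bounds shows that $E$ is $mL\gamma^{-\delta}$-remote.

Finally, $\|T\cJ^*\Theta_k\|_2^2=\sum_i\|T\Pi_i\Theta_k\|_2^2$. Insert $\Theta_{k/2}+\Theta_{k/2}^\perp$ after $T$. Then \eqref{eq:transfer} follows from \eqref{eq:loc1}, from $\sum_i\|T\Theta_{k/2}\Pi_i\|_2^2=\|T\Theta_{k/2}\|_2^2$, and from $\Theta_{k/2}\le\Theta_{k/2}'$.
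\end{proof}

\subsubsection{Proof of Proposition \ref{prop:main}}

\textbf{Step 1. Splitting into blocks.} Let $a_j=\sqrt h\,K^{-j}$, so that $a_q=h$. For $1\le j\le q$, let $D_j$ be the block with $\rho=a_j$ and $\ell=a_{j-1}$. Let $D_j'$ be the corresponding block for $S$. Write $U=U_{\sqrt h}$ and $W=W_{\sqrt h}$. Since $L/\sqrt h=r\sqrt h$, the projection $W$ is the dual counterpart of $U$.

Proposition \ref{prop:cut}, its dual, and \eqref{eq:collar} give, with budget $qML$,
\begin{gather*}
[U,G]\approx0,\qquad U^\perp GU^\perp\approx WGW,\\
UGU\approx\sum_jP_{D_j}GP_{D_j},\qquad WGW\approx\sum_jB_{rD_j'}GB_{rD_j'}.
\end{gather*}
For the second line we cut successively at $a_1,\dots,a_q$. Define an isometry into $2q+2$ copies of $L^2(\R^d)$ by
\[
\cJ_1f=\Big((P_{D_j}f)_j,\ (B_{rD_j'}U^\perp f)_j,\ U_hf,\ \Big(1-\sum_jB_{rD_j'}\Big)U^\perp f\Big).
\]
For each of the $2q$ blocks, let $\widehat G=\sum_YG_Y$ be the operator given by Lemma \ref{lem:flat} or its dual. We let it act on the copy that belongs to this block. Then
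\[
E_1:=\cJ_1G\cJ_1^*-\Big(\bigoplus_{\text{blocks}}\widehat G\Big)\oplus0\oplus0\qquad\text{satisfies}\qquad\cost{E_1}\lesssim qML.
\]

\textbf{Step 2. Passing to a model.} Embed each $L^2(Y)$ in $L^2(\tau\times\R)$. Choose a random Floquet parameter for each cell, and replace $G_Y$ by $G_{Y,\theta}$. Then apply Lemma \ref{lem:1d} to the finitely many nonzero summands in \eqref{eq:fibers}. For almost every choice of the parameters, we obtain an isometry $\cJ$ and a model $X_0$ with
\[
\cJ G\cJ^*=X_0+E.
\]
We bound $\cost E$ by the sum $\cE$ of $\cost{E_1}$, the quantities $\cost{E_Y}$, and the right sides of \eqref{eq:1dcost}.

The mean of a sum over $\xi'$ in \eqref{eq:fibers} is $(rw/2\pi)^{d-1}$ times the integral over $y=\xi'/r$. Also
\[
\int m_v(y)\log\frac{\rho_1}{2\rho}\,dy\le\int_\rho^\ell\Psi_S(3h/a)\,\frac{da}a,
\]
and the intervals $(\rho,\ell)$ for the blocks $D_j$ partition $(h,\sqrt h)$. Hence $\E\cE\lesssim MLq_*$, and the number $n_0$ of circles satisfies $\E n_0\lesssim qM$. Each circle has length $\log(K/4)-\log(\rho_1/2\rho)$. By the area estimate in Lemma \ref{lem:flat}, the total length satisfies
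\[
\E\Lambda_*=2q\cdot2\Big(\frac r{2\pi}\Big)^{d-1}\big((2\pi)^{d+1}\cI+O(1/K)\big)\log\frac K4+O(Mq_*)=8\pi^2\cI M\Lambda+O(Mq_*).
\]
We also have $\E\Lambda_*\lesssim M\Lambda$ directly. Now apply Lemma \ref{lem:count}, take the mean, and use \eqref{eq:window}. This proves \eqref{eq:main} with $\#\{k:\epsilon_1<\lambda_k<\epsilon_2\}$ in place of $N(t_1)-N(t_2)$. Approaching $t_2$ from below gives \eqref{eq:main} itself.

\textbf{Step 3. The regular case.} Constants may now depend on $q$. By Lemma \ref{lem:geom}(c), $q_*\lesssim1$. In view of the second part of Lemma \ref{lem:count}, it suffices to show that $E$ is $\cE'$-remote, with $\E\cE'\lesssim ML$. We shall use that
\begin{equation}\label{eq:logs}
L\log K+\log r=(L+2q)\log K+\log L\lesssim LK^{1/2}.
\end{equation}

We first treat $E_1$. For a cell $Y$, let $Y_k=\tau^\circ\times\{2\rho e^k<|x_d|<\ell e^{-k}/2\}$. On the copy of $L^2(\R^d)$ belonging to a block $D_j$, put $\Theta_k=\sum_YP_{Y_k}$. On the dual blocks use the dual projections, and on the last two copies put $\Theta_k=0$. We claim that, for each block $D_j$,
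\begin{equation}\label{eq:escape}
\sum_Y\|P_{Y_{k/2}}^\perp BP_{Y_k}\|_2^2\lesssim MLe^{-k/2}\qquad(k\ge1).
\end{equation}
We may assume $e^{2k}<K$. Split the complement of $Y_{k/2}$ into three parts. The part with $x'\notin\tau^\circ$ contributes $O(L(rw)^{d-1}K^{-1/2})$, by \eqref{eq:wall} and \eqref{eq:logs}. For the part with $|x_d|\ge\ell e^{-k/2}/2$, apply \eqref{eq:HS} with $F=Y_k$. For the part with $x'\in\tau^\circ$ and $|x_d|\le2\rho e^{k/2}$, apply \eqref{eq:HS} with $F$ equal to this part. Each of these two contributes $O((rw)^{d-1}e^{-k/2})$. Summing over the cells proves \eqref{eq:escape}.

Thus $B$ is $ML$-local and $B-\widehat B$ is $ML$-remote. By the last assertion of Lemma \ref{lem:flat}, $\widehat G=\Gamma(P,\widehat B)$, and the cells lie in the block. The product rule shows that $\widehat G$ is $ML$-local and $G-\widehat G$ is $ML$-remote. The dual statements hold for the blocks $D_j'$.

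Let $\iota$ be the inclusion of the copy belonging to a block. For a block $D_j$,
\[
E_1\iota\Theta_k=\cJ_1(G-\widehat G)\Theta_k.
\]
For a block $D_j'$,
\[
E_1\iota\Theta_k=\cJ_1(G-\widehat G)\Theta_k-\cJ_1GU\Theta_k+(\cJ_1-\iota)\widehat G\Theta_k.
\]
In the second case, $\|(\cJ_1-\iota)f\|^2=2\|Uf\|^2$ for $f$ in the range of $B_{rD_j'}$. Moreover,
\[
\|U\Theta_k\|_2^2\lesssim\big|[\partial Q]_{\sqrt h}\big|\cdot r^d\sum_Y|Y_k|\lesssim r^dhe^{-k}=MLe^{-k}.
\]
So $U$ and $U\widehat G$ are $ML$-remote. We conclude that $E_1$ is $ML$-remote.

After the embeddings $L^2(Y)\subset L^2(\tau\times\R)$, the operator $E_1$ is $ML$-remote for the projections $\Theta_k'$, since these restrict to $P_{Y_k}$. Because $\Theta_k'=0$ for $e^{2k}\ge K$, each $E_Y$ is $K^{1/2}\|E_Y\|_2^2$-remote. By Lemma \ref{lem:per} and \eqref{eq:logs}, these budgets have total mean $O(ML)$. Summing \eqref{eq:transfer} over all the slices shows that $E_1+\bigoplus_YE_Y$ remains remote for the interior projections of $X_0$, at the additional cost $O(n_0)$.

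It remains to add the errors from Lemma \ref{lem:1d}. For small fixed $\delta$, Lemma \ref{lem:geom}(c) gives $\int m_v\gamma_v^{-\delta}dy\lesssim1$, uniformly in $v$. So their budgets also have total mean $O(ML)$. This completes the proof of Proposition \ref{prop:main}.

\section{Proofs of the Main Results}

Integrating $N(t)$ against $|d\epsilon(t)|=dt/(4\cosh^2(t/2))$ gives $\tr\cT_r=\cV r^d$. The second term in \eqref{eq:law} is odd in $t$. Hence
\begin{equation}\label{eq:zero}
\cR(0)=-\int_\R\frac{\cR(t)-\cR(0)}{4\cosh^2(t/2)}\,dt.
\end{equation}
By \eqref{eq:crude}, for all $t\in\R$ and $r\ge2$,
\begin{equation}\label{eq:dom}
|\cR(t)-\cR(0)|\lesssim e^{|t|/2}M\log r.
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}

Fix large numbers $L_0$ and $K_1$. Set $L=L_0+|t|$ and $q=\lceil\Lambda/(2\log K_1)\rceil$. As $r/\jt\to\infty$, we have $h\to0$ and $K\to K_1$. By Lemma \ref{lem:geom}(a), the hypotheses of Proposition \ref{prop:main} eventually hold. By Lemma \ref{lem:geom}(c), $q_*/\Lambda\to1/(2\log K_1)$.

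Apply \eqref{eq:main} with $t_2=-|t|-1$, once with $t_1=t$ and once with $t_1=0$, and subtract. Since $1\le L/\jt\le L_0$, we have $\Lambda=\log(r/\jt)+O(\log L_0)$. Therefore,
\[
\limsup_{r/\jt\to\infty}\frac{|\cR(t)-\cR(0)|}{M\jt\log(r/\jt)}\lesssim\frac{L_0}{\log K_1}+e^{-L_0}.
\]
Letting $K_1\to\infty$ and then $L_0\to\infty$, we see that the left side is zero.

By \eqref{eq:zero}, \eqref{eq:dom} and dominated convergence, $\cR(0)=o(M\log r)$. Finally, $\log r\le\jt\log(r/\jt)$ whenever $r/\jt\ge e$. This proves the theorem.

\subsection{Proof of Theorem \ref{thm:2}}

Let $\alpha$ be an exponent of regularity for both sets. Fix an integer $q>2(2d+3)/\alpha$. The hypotheses of Proposition \ref{prop:main} then hold for all sufficiently small $h$. Take $L=3+|t|$, and use the same two windows as above. We obtain
\[
|\cR(t)-\cR(0)|\lesssim M\jt\qquad\text{for }\jt\le\kappa r.
\]
Insert this in \eqref{eq:zero}, using \eqref{eq:dom} where $\jt>\kappa r$. This gives $|\cR(0)|\lesssim M$, which proves the theorem for $\jt\le\kappa r$. If $\jt>\kappa r$ and $|t|\le r$, then \eqref{eq:crude} gives $|\cR(t)|\lesssim r^d\lesssim M\jt$.

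\subsection{Proof of Corollary \ref{cor}}

For (a), put $t_*=y/(\cI\log(r/|y|))$. Then $|t_*|\gtrsim1$ and $\log(r/\langle t_*\rangle)\sim\log(r/|y|)\to\infty$. For fixed $\delta\in(0,1)$, Theorem \ref{thm:1} gives
\[
N((1\pm\delta)t_*)=\cV r^d+(1\pm\delta+o(1))\,yM.
\]
So $k$ eventually lies strictly between these two counts. Hence $\log\frac{1-\lambda_k}{\lambda_k}$ lies between $(1-\delta)t_*$ and $(1+\delta)t_*$.

For (b), write
\[
\tr f(\cT_r)=\int_\R N(t)\,f'(\epsilon(t))\,|\epsilon'(t)|\,dt.
\]
The weight multiplying $N(t)$ is $O(e^{-\delta|t|})$. Insert \eqref{eq:law}, and bound $\cR(t)$ by Theorem \ref{thm:2} for $|t|\le r$ and by \eqref{eq:crude} for $|t|>r$. The coefficient of $\cI M\log r$ is $\int_0^1f'(\lambda)\log\frac{1-\lambda}\lambda\,d\lambda$. An integration by parts puts it in the stated form.

\section{Appendix: Properties of admissible sets}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
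(a) Let $f$ be a continuous, compactly supported vector field. Taking for $v$ a unit vector nearest to $f(z)$, we get
\[
\osc_Q(z,a)\le2\int_{|x-z|<a}|\nu_Q(x)-f(z)|\,d\sigma_Q(x).
\]
Hence $\limsup_{a\to0}\omega_Q(a)\lesssim\|\nu_Q-f\|_{L^1(\sigma_Q)}$, which can be made arbitrarily small.

(b) Let $v$ attain the minimum that defines $\beta$, and rotate so that $v$ is the $x_d$-direction. Let $I^*\supset I$ be the open coordinate cube with center $z$ and side $\frac32\sqrt dR$. It lies within distance $dR$ of $z$. In $I^*$, the tangential derivatives of $\chi_Q$, and the negative part of $\partial_d\chi_Q$, each have total mass at most $\beta$.

If $\beta\ge\kappa R^{d-1}$, any half-space with normal $v$ will do. Otherwise, for small $\kappa$, the slicing theorem shows that $\chi_Q(y',\cdot)$ is nondecreasing in $I^*$ for at least three quarters of the points $y'$. By the Poincar\'e inequality in the tangential variables, the mean over $y'$ of
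\[
\int_{I^*}|\chi_Q(x',x_d)-\chi_Q(y',x_d)|\,dx
\]
is $O(R\beta)$. Choose a nondecreasing slice for which this integral is $O(R\beta)$. That slice defines $H$.

(c) Fix $v$. Let $n_\delta(y)$ count the pairs of consecutive endpoints of $S_{v,y}$ at distance less than $\delta$. Each pair consists of a left endpoint and a right endpoint. Consider the ball with center $z$ and radius $2\delta$, and let $v'$ attain $\osc_S(z,2\delta)$. If $v\cdot v'\ge0$, the negative part of $v\cdot\nu_S$ is at most $|\nu_S-v'|$. Otherwise the positive part is. By the slicing theorem, the number of pairs in this ball, integrated over $y$, is at most $2\osc_S(z,2\delta)$. Integrating over $z$ gives
\[
\int n_\delta(y)\,dy\lesssim\omega_S(2\delta).
\]
Let $n\ge2$. If $m_v(y)>n$, then at least $m_v(y)/4$ pairs have length less than $8\diam(S)/n$. If $m_v(y)\le n$ and $\gamma_v(y)<\delta$, then $m_v(y)\le n\cdot n_\delta(y)$. Therefore
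\[
\Psi_S(\delta)\lesssim n\,\omega_S(2\delta)+\omega_S(16\diam(S)/n).
\]
The first claim follows from (a). For the second, take $n=2\delta^{-\alpha/2}$, with $\delta\le1$.
\end{proof}

Finally, we check the examples of regular sets. Suppose that $\partial Q$ is locally the graph of a Lipschitz function $\varphi$ with
\[
\|\nabla\varphi(\cdot+y)-\nabla\varphi\|_{L^1_{\mathrm{loc}}}\lesssim|y|^\alpha.
\]
In the definition of $\osc_Q(z,a)$, take $v=\nu_Q(x')$ and average over $x'\in\partial Q$ with $|x'-z|<2a$. For small $a$, this gives
\[
\omega_Q(a)\lesssim a^{1-d}\iint_{|x-x'|<3a}|\nu_Q(x)-\nu_Q(x')|\,d\sigma_Q(x)\,d\sigma_Q(x')\lesssim a^\alpha.
\]
The hypothesis holds for $C^{1,\alpha}$ domains. It holds with $\alpha=1$ for convex bodies, because the gradient of a convex function has locally bounded variation.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{MRS24}

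\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[Az26a]{Az1} A.~Azimifard, Plunge bounds for Fourier concentration operators: geometry, smoothing, and wave packets, arXiv:2610.09406.

\bibitem[Az26b]{Az2} A.~Azimifard, Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds, arXiv:2608.15808.

\bibitem[BS87]{BS} M.~Sh.~Birman and M.~Z.~Solomjak, \emph{Spectral Theory of Self-Adjoint Operators in Hilbert Space}, Reidel, 1987.

\bibitem[HIM24]{HIM} K.~Hughes, A.~Israel and A.~Mayeli, On the eigenvalue distribution of spatio-spectral limiting operators in higher dimensions, II, arXiv:2403.13092.

\bibitem[IM23]{IM} A.~Israel and A.~Mayeli, On the eigenvalue distribution of spatio-spectral limiting operators in higher dimensions, arXiv:2301.09616.

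\bibitem[KRD21]{KRD} S.~Karnik, J.~Romberg and M.~A.~Davenport, Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences, \emph{Appl. Comput. Harmon. Anal.} 55 (2021).

\bibitem[Ku26]{Ku} A.~Kulikov, Sharp estimates for eigenvalues of localization operators before the plunge region, arXiv:2603.07407.

\bibitem[KDL26]{KDL} A.~Kulikov and M.~Dam Larsen, Sharp estimates for eigenvalues of localization operators with applications to area laws, arXiv:2603.23832.

\bibitem[La75]{La} H.~J.~Landau, On Szeg\H{o}'s eigenvalue distribution theorem and non-Hermitian kernels, \emph{J. Analyse Math.} 28 (1975).

\bibitem[LW80]{LW} H.~J.~Landau and H.~Widom, Eigenvalue distribution of time and frequency limiting, \emph{J. Math. Anal. Appl.} 77 (1980).

\bibitem[LSS14]{LSS} H.~Leschke, A.~V.~Sobolev and W.~Spitzer, Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof, \emph{Phys. Rev. Lett.} 112 (2014).

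\bibitem[MRS24]{MRS} F.~Marceca, J.~L.~Romero and M.~Speckbacher, Eigenvalue estimates for Fourier concentration operators on two domains, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem[PS22]{PS} P.~Pfeiffer and W.~Spitzer, Entanglement entropy of ground states of the three-dimensional ideal Fermi gas in a magnetic field, arXiv:2209.09820.

\bibitem[Sl65]{Sl} D.~Slepian, Some asymptotic expansions for prolate spheroidal wave functions, \emph{J. Math. and Phys.} 44 (1965).

\bibitem[So13a]{So1} A.~V.~Sobolev, Pseudo-differential operators with discontinuous symbols: Widom's conjecture, \emph{Mem. Amer. Math. Soc.} 222 (2013).

\bibitem[So13b]{So2} A.~V.~Sobolev, Wiener--Hopf operators in higher dimensions: the Widom conjecture for piece-wise smooth domains, arXiv:1312.1835.

\bibitem[Wi82]{Wi1} H.~Widom, On a class of integral operators with discontinuous symbol, in \emph{Toeplitz Centennial}, Birkh\"auser, 1982.

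\bibitem[Wi90]{Wi2} H.~Widom, On a class of integral operators on a half-space with discontinuous symbol, \emph{J. Funct. Anal.} 88 (1990).

\end{thebibliography}

\end{document}
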